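\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\saM}{M_{sa}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\eg}{\operatorname{eg}}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}

\begin{document}
\title{The order topology for a von Neumann algebra beyond $\sigma$-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On bounded sets of self-adjoint elements of a von Neumann algebra $M$, the order topology is known to agree with the $\sigma$-strong topology when $M$ is $\sigma$-finite or atomic. We determine all von Neumann algebras with this property. The criterion involves the additivity of Lebesgue measure, and the property can fail for the direct sum of a $\sigma$-finite and an atomic algebra. We also determine the algebras in which the order topology, or the sequential order topology, has the same convergent sequences as the $\sigma$-strong topology.
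\end{abstract}
\maketitle

\section{Introduction}

The operator order on the self-adjoint part $\saM$ of a von Neumann algebra $M$ gives rise to the order topology $\tau_o(\saM)$ and the sequential order topology $\tau_{os}(\saM)$. Chetcuti, Hamhalter and Weber \cite{CHW} compared them with the $\sigma$-strong topology $s(M,M_*)$. For $\sigma$-finite $M$ they proved that the three topologies have the same convergent sequences and agree on bounded sets \cite[Theorem 4.3, Corollary 4.5]{CHW}.\footnote{Results in \cite{CHW} are numbered as in the arXiv version.}

Abela, Chetcuti and Weber \cite{ACW} later showed that $\tau_o(\saM)$ and $s(M,M_*)$ agree on bounded sets for every atomic algebra, and studied the order topology of $L^\infty$ over a semi-finite measure. Recently Blecher \cite[Appendix A]{Blecher} related order convergence of sequences in arbitrary von Neumann algebras to local almost uniform convergence. As far as we know, the $\sigma$-finite and the atomic case are the best results to date on the agreement of the two topologies. In this paper we find the exact range of validity of both theorems of \cite{CHW}.

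We begin with bounded sets. Let $M_r$ be the algebra that remains when all finite-dimensional direct summands of $M$ are removed. Let $\dec(M_r)$ be the least infinite cardinal that bounds the size of orthogonal families of nonzero projections in $M_r$, and let $\addN$ be the least number of Lebesgue null sets whose union is not null. Our main result, Theorem \ref{main}, says that $\tau_o(\saM)$ and $s(M,M_*)$ agree on bounded sets \emph{if and only if} one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $M$ is atomic;
\item $M_r$ is $\sigma$-finite;
\item every $\sigma$-finite corner of $M$ has separable predual, and $\dec(M_r)<\addN$.
\end{enumerate}
In these cases the $\sigma$-strong closure of a bounded set is reached by taking order limits twice, and we determine when once is enough. In all other cases the unit ball contains an order closed set that is not $\sigma$-strongly closed. This happens for $B(\ell^2(2^{\aleph_0}))\oplus L^\infty[0,1]$, although each summand is covered by one of the earlier theorems. For the direct sum of $\aleph_1$ copies of $L^\infty[0,1]$ the answer is independent of ZFC. We also remove $\sigma$-finiteness from the description, in \cite[Theorem 4.8]{CHW}, of the algebras whose order topology is linear.

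We then turn to sequences, where only the diffuse part $M_d$ of $M$ matters. Theorem \ref{seq} says that $\tau_{os}(\saM)$ and $s(M,M_*)$ have the same convergent sequences exactly when $\dec(M_d)$ is less than the bounding number $\mathfrak b$. For $\tau_o(\saM)$ the condition is that $\dec(M_d)$ is less than the dominating number $\mathfrak d$ or that a rapid ultrafilter exists. All these equivalences are theorems of ZFC.

As in \cite{CHW}, the positive results come from Egoroff's Theorem. Here it has to be applied to uncountably many sequences at once, and we determine how many sequences can be handled. For separable preduals we adapt Bartoszy\'nski's analysis of the null ideal \cite{Bar}. For nonseparable preduals the obstruction comes from singular extensions of normal states.

Section 2 fixes the notation and gives a criterion for order convergence. Section 3 contains the simultaneous Egoroff theorem and shows that it is sharp. Bounded sets are treated in Section 4 and sequences in Section 5.

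\section{Preliminary results}

\subsection{Order convergence in $\saM$}
Throughout, $M$ is a von Neumann algebra, $M^1$ is its unit ball and $\N=\{1,2,\dots\}$. A net $(x_\gamma)$ in $\saM$ \emph{order converges} to $x$ if there are nets $y_\gamma\uparrow x$ and $z_\gamma\downarrow x$ in $\saM$ with $y_\gamma\le x_\gamma\le z_\gamma$. For $C\subseteq\saM$ we write $C^o$ for the set of order limits of nets in $C$, and $\overline C$ for the $s(M,M_*)$-closure of $C$. The closed sets of $\tau_o(\saM)$ are the sets with $C^o=C$. The topology $\tau_{os}(\saM)$ is defined in the same way using sequences. Both are invariant under translations and dilations.

With $\tau(M,M_*)$ denoting the Mackey topology, \cite[Proposition 2.7]{CHW} gives
\begin{equation}\label{incl}
s(M,M_*)|\saM\subseteq\tau(M,M_*)|\saM\subseteq\tau_o(\saM)\subseteq\tau_{os}(\saM).
\end{equation}
In particular $C\subseteq C^o\subseteq\overline C$. A sequence converges to $x$ in $\tau_{os}(\saM)$ if and only if each of its subsequences has a subsequence that order converges to $x$ \cite[Proposition 2]{BCW}.

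We say that a bounded net $(x_\gamma)$ in $\saM$ converges to $x\in\saM$ \emph{locally almost uniformly} (l.a.u.) if the projections $e$ with $\|(x_\gamma-x)e\|\to0$ have supremum $\one$. This property passes to subnets. Part (ii) of the next lemma is implicit in the proof of \cite[Theorem 4.3]{CHW}; see also \cite[Proposition A.2]{Blecher}.

\begin{lem}\label{lau}
\begin{enumerate}[{\rm(i)}]
\item If a bounded net in $C\subseteq\saM$ converges l.a.u.\ to $x$, then $x\in C^o$.
\item Let $(x_n)$ be a sequence in $\saM^1$ and let $e_m\uparrow\one$ be a sequence of projections with $\lim_n\|x_ne_m\|=0$ for each $m$. Then there is a sequence $z_n\downarrow0$ with $\pm x_n\le z_n\le3\cdot\one$.
\end{enumerate}
\end{lem}
\begin{proof}
If $y\in\saM^1$ and $0\le u\le\one$, then $y=(\one-u)y(\one-u)+yu+uy(\one-u)$, and so
\begin{equation}\label{est}
\pm y\le\one-u+2\|yu\|\one.
\end{equation}

(i) We may assume that $x=0$ and that the net $(x_\gamma)$ lies in $\saM^1$. The set
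\[A=\{a\in M:\|x_\gamma a\|\to0\text{ and }\|ax_\gamma\|\to0\}\]
is a $C^*$-subalgebra of $M$. Hence $\Lambda=\{u\in A^+:\|u\|<1\}$ is upward directed \cite[Theorem 1.4.2]{Pedersen}. Its supremum $w$ in $\saM$ satisfies $e\le w\le\one$, and hence $we=e$, for every projection $e\in A$. These projections have supremum $\one$, so $w=\one$.

For $(u,k)\in\Lambda\times\N$ choose $\gamma(u,k)$ with $2\|x_{\gamma(u,k)}u\|\le1/k$. By \eqref{est}, $\pm x_{\gamma(u,k)}\le\one-u+k^{-1}\one$. The right-hand side decreases to $0$ along $\Lambda\times\N$.

(ii) Choose a nondecreasing sequence $m(n)\to\infty$ that grows so slowly that $\|x_ne_{m(n)}\|\to0$. Put $\varepsilon_n=\sup_{k\ge n}\|x_ke_{m(k)}\|$ and $z_n=\one-e_{m(n)}+2\varepsilon_n\one$, and apply \eqref{est}.
\end{proof}

\subsection{Preliminaries on von Neumann algebras}
Our general references are \cite{TakI,TakII}. For a normal state $\varphi$ put $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. A projection $q$ is $\sigma$-finite if the corner $qMq$ is; the nonzero $\sigma$-finite projections are the supports of normal states. We identify a normal state on $qMq$ with its composition with $x\mapsto qxq$. If $\varphi$ has support $q$, then $\|\cdot\|_\varphi$ induces the $\sigma$-strong topology on bounded parts of $qMq$.

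Write $\one=\sum_{i\in I}q_i$ with nonzero $\sigma$-finite projections $q_i$, and put
\[\dec(M)=\max(|I|,\aleph_0).\]
In an orthogonal family of projections only countably many can fail to be orthogonal to a given $q_i$. Hence $\dec(M)$ does not depend on the decomposition, and it has the meaning given in the Introduction.

We use two central decompositions,
\[M=M_a\oplus M_d=M_c\oplus M_r.\]
Here $M_a$ is atomic, that is, a direct sum of type I factors, and $M_d$ is diffuse, that is, it has no minimal projections. The algebra $M_c$ is the direct sum of the finite-dimensional factors in $M_a$. Thus $M_r$ is the direct sum of $M_d$ and the infinite-dimensional factors in $M_a$. If $x_n\to0$ $\sigma$-strongly and $e$ is a finite sum of orthogonal minimal projections, then $\|x_ne\|\to0$, because $eMe$ is finite-dimensional.

We call $M$ \emph{locally separable} if all its $\sigma$-finite corners have separable predual. Atomic algebras are locally separable.

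We shall need three known theorems.
\begin{enumerate}[{\rm(A)}]
\item A state $\psi$ is singular if and only if each nonzero projection majorizes a nonzero projection annihilated by $\psi$ \cite[Theorem III.3.8]{TakI}.
\item If $\varphi$ is a faithful normal state, every unital von Neumann subalgebra invariant under the modular group $\sigma^\varphi$ is the range of a $\varphi$-preserving conditional expectation \cite[Theorem IX.4.2]{TakII}.
\item A nonzero diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer \cite[Lemma 2.1]{HU}; see also \cite[Theorem 11.1]{HS}.
\end{enumerate}

\subsection{Cardinal invariants}
For $f,g\in\N^\N$ write $f\le^*g$ if $f(k)\le g(k)$ for all but finitely many $k$. The cardinals $\mathfrak b$ and $\mathfrak d$ are the least sizes of an unbounded and of a cofinal (or \emph{dominating}) subset of $(\N^\N,\le^*)$. Such subsets can be taken to consist of strictly increasing functions. For an infinite set $A\subseteq\N$ let $\nu_A$ be its increasing enumeration. A free ultrafilter $\mathcal U$ on $\N$ is \emph{rapid} if $\{\nu_A:A\in\mathcal U\}$ is dominating.

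A \emph{slalom} is a sequence of sets $(S_k)$ with $|S_k|\le2^k$. It \emph{captures} a function $f$ on $\N$ if $f(k)\in S_k$ for all but finitely many $k$. Bartoszy\'nski's theorem \cite{Bar}, in the form given in \cite[\S522]{Fremlin}, is the following.
\begin{enumerate}[{\rm(D)}]
\item[{\rm(D)}] $\addN$ is the least size of a subset of $\N^\N$ whose members are not all captured by a single slalom.
\end{enumerate}
One has $\aleph_1\le\addN\le\mathfrak b\le\mathfrak d\le2^{\aleph_0}$, and Martin's Axiom implies $\addN=2^{\aleph_0}$; see \cite{BJ}.

Finally, we define the \emph{Egoroff number} of $M$ by
\[
\eg(M)=\begin{cases}
\infty&\text{if $M$ is atomic},\\
\addN&\text{if $M$ is locally separable and not atomic},\\
\aleph_1&\text{if $M$ is not locally separable},
\end{cases}
\]
where $\infty$ exceeds every cardinal. Note that $\eg(M)=\eg(M_r)$.

\section{Egoroff's Theorem for families of sequences}

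The first lemma is a form of the noncommutative Egoroff Theorem. A similar use of resolvents occurs in \cite[Appendix A]{Blecher}.

\begin{lem}\label{egoroff}
Let $\varphi$ be a normal state with support $q$ and let $(c_n)$ be a sequence in $M$.
\begin{enumerate}[{\rm(i)}]
\item If $\sum_n\|c_n\|_\varphi^2<\infty$, there are projections $e_m\uparrow q$ with $\|c_ne_m\|\le m$ for all $m,n\in\N$.
\item If $\sum_n\|c_n\|_\varphi<\infty$, there are projections $e_m\uparrow q$ with $\lim_n\|c_ne_m\|=0$ for all $m\in\N$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We work in $qMq$. Put $h_n=\sum_{j\le n}qc_j^*c_jq$ and $L=\sum_j\|c_j\|_\varphi^2$. For $0<t\le1$ let $u_t$ be the infimum of the decreasing sequence $(q+th_n)^{-1}$. The inequalities $q-(q+th_n)^{-1}\le th_n$ and $q+th_n\ge t(q+h_n)$ give
\[\varphi(q-u_t)\le tL\qquad\text{and}\qquad tu_t\le u_1.\]
If $e\le q$ is the kernel projection of $u_1$, then $u_te=0$, so $e\le q-u_t$ and $\varphi(e)\le tL$ for all $t$. Thus $e=0$, and the spectral projections $e_m=\chi_{[m^{-2},1]}(u_1)$ increase to $q$. Since $e_m\le m^2u_1\le m^2(q+h_n)^{-1}$, we have
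\[\|c_ne_m\|^2\le\|e_m(q+h_n)e_m\|=\|(q+h_n)^{1/2}e_m(q+h_n)^{1/2}\|\le m^2.\]

(ii) Terms with $\|c_n\|_\varphi=0$ satisfy $c_nq=0$ and can be ignored. Apply (i) to the elements $\|c_n\|_\varphi^{-1/2}c_n$.
\end{proof}

\begin{thm}\label{simult}
Let $\varphi$ be a normal state with support $q$ and let $J$ be a set with $|J|<\eg(M)$. Suppose that $x^\alpha_n\in M^1$ and $\|x_n^\alpha\|_\varphi\le4^{-n}$ for $\alpha\in J$ and $n\in\N$. Then there is a set $\mathcal E$ of projections with supremum $q$ such that
\[\lim_n\|x_n^\alpha e\|=0\qquad(\alpha\in J,\ e\in\mathcal E).\]
\end{thm}
\begin{proof}
Replacing $x_n^\alpha$ by $|x_n^\alpha q|$, we may assume that $x_n^\alpha\in N:=qMq$. If $M$ is atomic, take for $\mathcal E$ the minimal projections below $q$. If $J$ is countable, say $J\subseteq\N$, apply Lemma \ref{egoroff}(ii) to an enumeration of the family $(x^\alpha_n)_{\alpha\le n}$.

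In the remaining case $N_*$ is separable and $|J|<\addN$. Let $D$ be a countable $\|\cdot\|_\varphi$-dense subset of $N^1$ containing $0$. For $k\ge n$ choose $y^\alpha_{n,k}\in D$ with
\[\|x_n^\alpha-y^\alpha_{n,k}\|_\varphi\le4^{-k},\qquad y^\alpha_{n,n}=0.\]
The difference $c^\alpha_{n,k}=y^\alpha_{n,k+1}-y^\alpha_{n,k}$ belongs to the countable set
\[D_k=\{c\in D-D:\|c\|_\varphi\le2\cdot4^{-k}\}.\]
Moreover $x_n^\alpha=\sum_{k\ge n}c^\alpha_{n,k}$ $\sigma$-strongly, since the partial sums lie in $N^1$.

Put $f_\alpha(k)=(c^\alpha_{1,k},\dots,c^\alpha_{k,k})\in(D_k)^k$. By (D) there is a slalom $(S_k)$, with $S_k\subseteq(D_k)^k$, that captures every $f_\alpha$. Let $T_k\subseteq D_k$ consist of the entries of the members of $S_k$. Then $|T_k|\le k2^k$, so
\[\sum_k\sum_{c\in T_k}\|2^kc\|_\varphi^2\le4\sum_kk2^{-k}<\infty.\]
Lemma \ref{egoroff}(i) gives projections $e_m\uparrow q$ with $\|ce_m\|\le m2^{-k}$ for all $k$ and all $c\in T_k$. Fix $\alpha$. If $n$ is large, then $c^\alpha_{n,k}\in T_k$ for every $k\ge n$, and therefore
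\[\|x_n^\alpha e_m\|\le\sum_{k\ge n}m2^{-k}=m2^{1-n}.\]
So $\mathcal E=\{e_m:m\in\N\}$ is as required.
\end{proof}

The rest of this section provides the obstruction at the cardinal $\eg(M)$. We need one lemma for diffuse algebras and two for nonseparable ones.

\begin{lem}\label{BC}
A nonzero diffuse $\sigma$-finite von Neumann algebra $N$ has a faithful normal state $\varphi$ with the following property. For every countable family $(t_j)$ in $(0,1]$ there are commuting projections $r_j\in N$ such that $\varphi(r_j)=t_j$ and
\[\sum_{j:\,r_j\le d}t_j<\infty\qquad\text{whenever $d\in N^+$ and $\varphi(d)<1$.}\]
\end{lem}
\begin{proof}
Take $\varphi$ from (C) and let $A$ be a maximal abelian $*$-subalgebra of its centralizer. Then $A$ is diffuse, so it contains projections $r_j$ that are stochastically independent for $\varphi$ and satisfy $\varphi(r_j)=t_j$. By (B) there is a $\varphi$-preserving conditional expectation $E:N\to A$.

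Given $d$, put $e=\chi_{[1,\infty)}(E(d))$. Then $\varphi(e)\le\varphi(d)<1$. If $r_j\le d$, then $r_j\le E(d)$, and hence $r_j\le e$ because $A$ is abelian. By independence,
\[0<\varphi(\one-e)\le\prod_{j:\,r_j\le d}(1-t_j),\]
which proves the claim.
\end{proof}

\begin{lem}\label{corner}
If $M$ is not locally separable, it has a nonzero $\sigma$-finite corner none of whose nonzero corners has separable predual.
\end{lem}
\begin{proof}
Let $N$ be a $\sigma$-finite corner with nonseparable predual. Choose a maximal family of nonzero projections $e_j\in N$ such that each $e_jNe_j$ has separable predual and the central supports of the $e_j$ in $N$ are pairwise orthogonal. The family is countable. So, with $e=\sum_je_j$, the algebra $eNe=\bigoplus_je_jNe_j$ has separable predual.

The central support $z$ of $e$ in $N$ is a countable orthogonal sum of projections subequivalent to $e$. Hence $zN$ is isomorphic to a corner of $eNe\,\overline\otimes\,B(\ell^2)$ and has separable predual. Thus $(\one_N-z)N\ne0$, and by maximality this corner has the required property.
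\end{proof}

The next proof starts from the operator-algebraic form of Douglas's criterion for extreme extensions of a measure \cite{Douglas}.

\begin{lem}\label{singular}
Let $\varphi$ be a faithful normal state on a von Neumann algebra $N$ that has no nonzero corner with separable predual. Let $P\subseteq N$ be a unital von Neumann subalgebra with separable predual. Then there are a state $\psi$ on $N$ and projections $p_n\in N$ such that
\[\psi|P=\varphi|P,\qquad\psi(p_n)=1,\qquad\varphi(p_n)\le2^{-n}\qquad(n\in\N).\]
\end{lem}
\begin{proof}
The states of $N$ that extend $\varphi|P$ form a nonempty weak$^*$ compact convex set. Let $\psi$ be an extreme point of this set and let $(\pi,H,\xi)$ be its GNS representation.

We first show that $\pi(N)'$ has separable predual. For $b\in P$ consider the normal functional $\theta_b(T)=\langle T\pi(b)\xi,\xi\rangle$ on $\pi(N)'$. The common kernel of these functionals is a self-adjoint subspace. If $T$ is a self-adjoint contraction in it, then $x\mapsto\langle(\one\pm T)\pi(x)\xi,\xi\rangle$ are two states extending $\varphi|P$ whose average is $\psi$. They are therefore equal, and $T=0$ because $\xi$ is cyclic. By the Hahn--Banach Theorem, $\{\theta_b:b\in P\}$ is norm dense in the predual of $\pi(N)'$. This set is separable, since $\|\theta_b\|\le\|\pi(b)\xi\|=\|b\|_\varphi$ and $P$ is $\|\cdot\|_\varphi$-separable.

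Next we show that $\psi$ is singular. Suppose that its normal part $\psi_0$ is nonzero, with support $s$ and GNS representation $(\pi_0,H_0,\xi_0)$. As $\psi_0\le\psi$, the representation $\pi_0$ is equivalent to a subrepresentation of $\pi$. So $\pi_0(N)'$ is isomorphic to a corner of $\pi(N)'$ and has separable predual. It follows that
\[\pi_0(s)H_0=\overline{\pi_0(N)'\xi_0}\]
is a separable Hilbert space. The algebra $sNs$ acts faithfully and normally on it, contrary to the hypothesis on $N$.

By (A) and $\sigma$-finiteness, $\one=\sum_{j\in\N}f_j$ for orthogonal projections $f_j$ with $\psi(f_j)=0$. Take $p_n=\one-\sum_{j\le j_n}f_j$ with $j_n$ large enough.
\end{proof}

\begin{prop}\label{obstruction}
Suppose that $M$ is not atomic and put $\kappa=\eg(M)$. There are a normal state $\varphi$ with support $q\in M_d$ and projections $p_n^\alpha\le q$ $(\alpha<\kappa,\ n\in\N)$ such that:
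\begin{enumerate}[{\rm(i)}]
\item $\varphi(p_n^\alpha)\le2^{-n}$ for all $\alpha$ and $n$;
\item if $d\in(qMq)^+$ and for every $\alpha<\kappa$ there is $n$ with $p_n^\alpha\le d$, then $\varphi(d)\ge1$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume first that $M$ is locally separable, so that $\kappa=\addN$. Let $q$ be a nonzero $\sigma$-finite projection in $M_d$. Apply Lemma \ref{BC} to $qMq$ and $t_{k,j}=2^{-k}$ $(k,j\in\N)$ to obtain $\varphi$ and $r_{k,j}$. By (D) there are functions $f_\alpha\in\N^\N$ $(\alpha<\kappa)$ that are not all captured by one slalom. As in Bartoszy\'nski's argument, put
\[p_n^\alpha=\bigvee_{k>n}r_{k,f_\alpha(k)}.\]
The $r_{k,j}$ commute, so (i) holds. Suppose that $d$ is as in (ii) and $\varphi(d)<1$. The sets $S_k=\{j:r_{k,j}\le d\}$ satisfy $\sum_k2^{-k}|S_k|<\infty$. After changing finitely many of them we obtain a slalom, and it captures every $f_\alpha$. This is a contradiction.

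Now assume that $M$ is not locally separable, so that $\kappa=\aleph_1$. Let $N=qMq$ be given by Lemma \ref{corner}. It is diffuse, so $q\in M_d$. Fix a faithful normal state $\varphi$ on $N$. We choose the projections by recursion on $\alpha<\omega_1$. Let $P_\alpha$ be the von Neumann subalgebra of $N$ generated by $q$ and
\[\{\sigma_t^\varphi(p_n^\beta):\beta<\alpha,\ n\in\N,\ t\in\mathbb R\}.\]
Rational $t$ suffice to generate $P_\alpha$, so it is countably generated and $\sigma$-finite, and hence has separable predual. Lemma \ref{singular} gives a state $\psi_\alpha$ on $N$ and projections $p_n^\alpha$ that satisfy (i) and
\[\psi_\alpha|P_\alpha=\varphi|P_\alpha,\qquad\psi_\alpha(p_n^\alpha)=1.\]

Put $P=\bigcup_{\alpha<\omega_1}P_\alpha$. Every sequence in $P$ lies in a single $P_\alpha$, and the $\sigma$-strong topology on $N^1$ is metrizable. By Kaplansky's Density Theorem, $P$ is therefore a von Neumann algebra. It is $\sigma^\varphi$-invariant, so (B) gives a $\varphi$-preserving conditional expectation $E:N\to P$.

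Let $d$ be as in (ii). Choose $\alpha$ with $E(d)\in P_\alpha$ and then $n$ with $p_n^\alpha\le d$. Since $p_n^\alpha\in P$, we have $p_n^\alpha\le E(d)$, and so
\[\varphi(d)=\varphi(E(d))=\psi_\alpha(E(d))\ge\psi_\alpha(p_n^\alpha)=1.\qedhere\]
\end{proof}

\section{The order topology on bounded parts of $\saM$}

\begin{prop}\label{positive}
Let $C\subseteq\saM$ be bounded and let $x\in\overline C$.
\begin{enumerate}[{\rm(i)}]
\item If $\dec(M)<\eg(M)$, then some net in $C$ converges l.a.u.\ to $x$. In particular $x\in C^o$.
\item If $\dec(M_r)<\eg(M)$, then $x\in(C^o)^o$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $x=0$ and $C\subseteq\saM^1$.

(i) Choose normal states $\varphi_i$ $(i\in I)$ with orthogonal supports $q_i$ summing to $\one$. For each finite $F\subseteq I$ and each $n\in\N$ choose $x_n^F\in C$ with $\|x_n^F\|_{\varphi_i}\le4^{-n}$ for all $i\in F$. There are at most $\dec(M)$ such sets $F$. So for each $i$ Theorem \ref{simult} gives a set $\mathcal E_i$ of projections with supremum $q_i$ such that $\lim_n\|x_n^Fe\|=0$ whenever $i\in F$ and $e\in\mathcal E_i$.

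Let $\mathcal G$ be a finite subset of $\bigcup_i\mathcal E_i$ and let $k\in\N$. Take a finite $F$ with $\mathcal G\subseteq\bigcup_{i\in F}\mathcal E_i$. For large $n$ the element $y_{\mathcal G,k}=x_n^F$ satisfies $\|y_{\mathcal G,k}e\|\le1/k$ for all $e\in\mathcal G$. The net $(y_{\mathcal G,k})$ converges l.a.u.\ to $0$, and Lemma \ref{lau}(i) applies.

(ii) Let $z_r$ be the unit of $M_r$, and let $Z$ be the directed set of central projections $z$ for which $zM$ is finite-dimensional. Then $\bigvee Z=\one-z_r$. Fix $z\in Z$ and $k\in\N$. The set
\[C_{z,k}=\{y\in C:\|yz\|\le1/k\}\]
is the intersection of $C$ with a $\sigma$-strong neighbourhood of $0$. Hence $0$ is in the closure of $z_rC_{z,k}$. By (i), applied to $M_r$, there is a net $(y_\gamma)$ in $C_{z,k}$ such that $y_\gamma z_r\to0$ l.a.u.\ in $M_r$.

Passing to a subnet, we may assume that $y_\gamma(\one-z_r)$ has a weak$^*$ limit $w_{z,k}\in M_c$. Then $\|(y_\gamma-w_{z,k})z'\|\to0$ for each $z'\in Z$. Thus $y_\gamma\to w_{z,k}$ l.a.u.\ in $M$, and $w_{z,k}\in C^o$. Moreover $\|w_{z,k}z\|\le1/k$ and $w_{z,k}z_r=0$. So the net $(w_{z,k})$, indexed by $Z\times\N$, converges l.a.u.\ to $0$. Hence $0\in(C^o)^o$.
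\end{proof}

For the converse we combine Proposition \ref{obstruction} with the set used in \cite[Chapter 7, Problem J]{Kelley} to show that an uncountable power of the real line is not a $k$-space.

\begin{prop}\label{negative}
\begin{enumerate}[{\rm(i)}]
\item If $\dec(M)\ge\eg(M)$, there is a set $C\subseteq\saM^1$ with $0\in\overline C\setminus C^o$.
\item If $\dec(M_r)\ge\eg(M)$, such a set can be chosen with $C^o=C$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\kappa=\eg(M)$, an uncountable cardinal, and take $\varphi$, $q$ and $p_n^\alpha$ from Proposition \ref{obstruction}. We choose normal states $\psi_\alpha$ $(\alpha<\kappa)$ whose supports $q_\alpha$ are orthogonal to each other and to $q$, and self-adjoint elements $u_{\alpha,n}\in q_\alpha Mq_\alpha$ with $u_{\alpha,n}^2=q_\alpha$.

In case (i) the states exist because $\dec(M)\ge\kappa$, and we take $u_{\alpha,n}=q_\alpha$.

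In case (ii), either $M_d$ or the sum of the infinite-dimensional type I factors in $M$ contains $\kappa$ nonzero orthogonal projections. We can therefore choose the $q_\alpha$ so that each $q_\alpha Mq_\alpha$ is diffuse or isomorphic to $B(\ell^2)$. Each of these corners has a unital diffuse abelian von Neumann subalgebra. In that subalgebra we take a sequence $(u_{\alpha,n})_n$ of symmetries that are independent and have mean zero for $\psi_\alpha$. Then
\begin{equation}\label{sep}
\|u_{\alpha,n}-u_{\alpha,m}\|_{\psi_\alpha}=\sqrt2\qquad(n\ne m).
\end{equation}

For $n\in\N$ and $F\subseteq\kappa$ with $|F|\le n$ put
\[g_{n,F}=\sum_{\alpha\in\kappa\setminus F}u_{\alpha,n}.\]
Let $C\subseteq\saM^1$ consist of all the sums $g_{n,F}+a$ for which
\begin{equation}\label{cond}
0\le a\le q,\qquad\varphi(a)\le\tfrac14,\qquad p_n^\alpha\le2a\quad\text{for all }\alpha\in F.
\end{equation}

We first show that $0\in\overline C$. For finite $F\subseteq\kappa$ with $n=|F|\ge4$ put
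\[h_F=\sum_{\alpha\in F}p_n^\alpha,\qquad a_F=h_F(\one+h_F)^{-1}.\]
Since $t\mapsto t/(1+t)$ is operator monotone, $a_F\ge\frac12p_n^\alpha$ for $\alpha\in F$. Also $0\le a_F\le q$ and $\varphi(a_F)\le\varphi(h_F)\le n2^{-n}\le\frac14$. Thus $g_{|F|,F}+a_F\in C$. As $F$ increases, $\varphi(a_F^2)\le\varphi(a_F)\to0$ and $g_{|F|,F}^2=\sum_{\alpha\notin F}q_\alpha\downarrow0$. So this net in $C$ converges $\sigma$-strongly to $0$.

Now let $x_\gamma=g_{n_\gamma,F_\gamma}+a_\gamma$ be a net in $C$ that order converges to $x$, and let $x_\gamma\le z_\gamma\downarrow x$. By \eqref{incl} the net also converges $\sigma$-strongly. Hence $a_\gamma=qx_\gamma q\to a:=qxq$ and $\varphi(x)=\varphi(a)\le\frac14$.

The number $\|x_\gamma\|_{\psi_\alpha}$ is $0$ if $\alpha\in F_\gamma$ and $1$ otherwise, and it converges to $\|x\|_{\psi_\alpha}$. Put $F=\{\alpha<\kappa:\|x\|_{\psi_\alpha}=0\}$. Then each $\alpha\in F$ eventually belongs to $F_\gamma$, and each $\alpha\notin F$ is eventually outside $F_\gamma$.

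We claim that $F\ne\kappa$. Choose $\gamma_0$ with $\varphi(z_{\gamma_0})<\frac12$ and put $d=2qz_{\gamma_0}q$. Then $\varphi(d)<1$, and $d\ge2a_\gamma\ge0$ for $\gamma\ge\gamma_0$. For every $\alpha\in F$ there is $\gamma\ge\gamma_0$ with $\alpha\in F_\gamma$, and then $p^\alpha_{n_\gamma}\le d$. So $F=\kappa$ would contradict Proposition \ref{obstruction}(ii). In particular $x\ne0$, which proves (i).

In case (ii) pick $\beta\in\kappa\setminus F$. Eventually $x_\gamma q_\beta=u_{\beta,n_\gamma}$, and this net is Cauchy for $\|\cdot\|_{\psi_\beta}$. By \eqref{sep}, $n_\gamma$ is eventually equal to some $n$. Every finite subset of $F$ is eventually contained in $F_\gamma$, so $|F|\le n$. Furthermore $g_{n,F_\gamma}\to g_{n,F}$ $\sigma$-strongly, and the conditions \eqref{cond} pass to the limit $a$. Therefore $x=g_{n,F}+a\in C$.
\end{proof}

\begin{thm}\label{main}
For a von Neumann algebra $M$ the following statements are equivalent:
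\begin{enumerate}[{\rm(i)}]
\item $\tau_o(\saM)|K=s(M,M_*)|K$ for every bounded $K\subseteq\saM$;
\item $\overline C=(C^o)^o$ for every bounded $C\subseteq\saM$;
\item $M$ is atomic, or $M_r$ is $\sigma$-finite, or $M$ is locally separable and $\dec(M_r)<\addN$.
\end{enumerate}
Moreover, $\overline C=C^o$ for every bounded $C\subseteq\saM$ if and only if $\dec(M)<\eg(M)$.
\end{thm}
\begin{proof}
Statement (iii) says precisely that $\dec(M_r)<\eg(M)$.

(iii)$\Rightarrow$(ii). This follows from Proposition \ref{positive}(ii) and \eqref{incl}.

(ii)$\Rightarrow$(i). Let $X$ be $\tau_o(\saM)$-closed and let $r>0$. Then $X\cap r\saM^1$ is $\tau_o(\saM)$-closed, and so it is $\sigma$-strongly closed by (ii). This gives $\tau_o(\saM)|K\subseteq s(M,M_*)|K$ for bounded $K$. The reverse inclusion is contained in \eqref{incl}.

(i)$\Rightarrow$(iii). If (iii) fails, Proposition \ref{negative}(ii) shows that the topologies differ on $\saM^1$.

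The last assertion follows from Propositions \ref{positive}(i) and \ref{negative}(i).
\end{proof}

\begin{exmp}
Let $\kappa$ be an infinite cardinal and let $R$ be the hyperfinite II$_1$ factor.
\begin{enumerate}[{\rm(i)}]
\item For each of the algebras
\[L^\infty[0,1]\,\overline\otimes\,\ell^\infty(\kappa),\qquad R\,\overline\otimes\,B(\ell^2(\kappa)),\qquad L^\infty[0,1]\oplus B(\ell^2(\kappa)),\]
the two topologies agree on bounded sets if and only if $\kappa<\addN$. So they differ for $\kappa=2^{\aleph_0}$. For $\kappa=\aleph_1$ they differ under the Continuum Hypothesis, and they agree under Martin's Axiom with $2^{\aleph_0}>\aleph_1$.
\item For $L^\infty(\{0,1\}^{\omega_1})\,\overline\otimes\,\ell^\infty(\omega_1)$, with the usual product measure, they differ in ZFC.
\item For $L^\infty[0,1]\oplus\ell^\infty(\kappa)$ they agree for every $\kappa$. When $\kappa\ge\addN$, some bounded set needs both steps in Theorem \ref{main}(ii).
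\end{enumerate}
\end{exmp}

The next result extends part of \cite[Theorem 4.8]{CHW} to arbitrary algebras. It uses only the atomic case of Theorem \ref{main}, which is due to \cite{ACW}.

\begin{cor}
The following statements are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\tau_o(\saM)=\tau(M,M_*)|\saM$;
\item $\tau_o(\saM)$ is a linear topology;
\item $M$ is a direct sum of finite-dimensional matrix algebras.
\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). If $M_r\ne0$, there is a nonzero $\sigma$-finite corner $N=qMq$ that is diffuse or isomorphic to $B(\ell^2)$. The inclusion $N_{sa}\to\saM$ and the compression $x\mapsto qxq$ preserve order convergence, so both are continuous for the order topologies. Hence $\tau_o(N_{sa})=\tau_o(\saM)|N_{sa}$ is linear. But by \cite[Theorem 4.8]{CHW}, a $\sigma$-finite algebra with linear order topology satisfies (iii), and $N$ does not.

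(iii)$\Rightarrow$(i). On bounded sets the $\sigma$-strong and weak$^*$ topologies are both the topology of coordinatewise convergence. Order convergent nets are eventually bounded. So, by Theorem \ref{main}, a set is $\tau_o(\saM)$-closed exactly when its intersection with every closed ball is weak$^*$ closed. By the Banach--Dieudonn\'e Theorem, $\tau_o(\saM)$ is the topology of uniform convergence on norm compact sets of hermitian normal functionals. This topology is coarser than $\tau(M,M_*)|\saM$, and \eqref{incl} gives equality.
\end{proof}

\section{Convergent sequences for the two order topologies}

Rapid ultrafilters go back to Mokobodzki \cite{Mok}, who used them to pass from convergence in mean to almost everywhere convergence along a filter. Their description through summable sets, which underlies the next lemma, is due to Vojt\'a\v s \cite{Vojtas}.

\begin{lem}\label{test}
Let $\mathcal H\subseteq\N^\N$ be an uncountable set of strictly increasing functions with $|\mathcal H|\le\dec(M_d)$. There is a $\sigma$-strongly null sequence of nonzero projections $(x_n)$ in $M$ with the following property. If $z_\gamma\downarrow0$ in $\saM$ and $f\in\mathcal H$, then for some $\gamma$ every infinite set $A$ that is contained in $\{n:x_n\le z_\gamma\}$ up to a finite set satisfies $f\le^*\nu_A$.
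\end{lem}
\begin{proof}
Choose orthogonal nonzero $\sigma$-finite projections $q_f\in M_d$ $(f\in\mathcal H)$. Put $t_n^f=1/k$ for $f(k-1)<n\le f(k)$, where $f(0)=0$. Lemma \ref{BC}, applied to $q_fMq_f$ and $(t_n^f)_n$, gives a state $\varphi_f$ and projections $r_n^f\le q_f$. As $t_n^f\to0$ for each $f$, the projections $x_n=\sum_fr_n^f$ converge $\sigma$-strongly to $0$.

Given $(z_\gamma)$ and $f$, choose $\gamma$ with $\varphi_f(z_\gamma)<1$. If $x_n\le z_\gamma$, then $r_n^f\le q_fz_\gamma q_f$. So for $A$ as in the statement, $\sum_{n\in A}t_n^f<\infty$. Choose $n_0$ with $\sum_{n\in A,\,n>n_0}t_n^f<\frac12$. Since $t_n^f\ge1/k$ for $n\le f(k)$, we get
\[|A\cap[1,f(k)]|\le n_0+k/2<k\]
for large $k$. For these $k$ we have $\nu_A(k)>f(k)$.
\end{proof}

\begin{thm}\label{seq}
Let $M$ be a von Neumann algebra.
\begin{enumerate}[{\rm(i)}]
\item The topologies $\tau_{os}(\saM)$ and $s(M,M_*)|\saM$ have the same convergent sequences if and only if $\dec(M_d)<\mathfrak b$.
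\item The topologies $\tau_o(\saM)$ and $s(M,M_*)|\saM$ have the same convergent sequences if and only if $\dec(M_d)<\mathfrak d$ or there exists a rapid ultrafilter.
\end{enumerate}
\end{thm}
\begin{proof}
We first prove sufficiency. In view of \eqref{incl}, it is enough to consider a $\sigma$-strongly null sequence $(x_n)$. Such a sequence is bounded, and we may assume that it lies in $\saM^1$.

Following a device also used in \cite[Appendix A]{Blecher}, we write $\one=\sum_{i\in I}q_i$ with nonzero $\sigma$-finite projections that commute with every $x_n$ and lie in $M_a$ or in $M_d$. This is possible by Zorn's Lemma. Indeed, the least projection that majorizes a $\sigma$-finite projection $e$ and commutes with all $x_n$ is the supremum of the range projections of the elements $we$, where $w$ runs through the countably many words in the $x_n$. So it is $\sigma$-finite.

Put $I_d=\{i:q_i\in M_d\}$; then $|I_d|\le\dec(M_d)$. For $i\in I_d$ choose a normal state $\varphi_i$ with support $q_i$ and a function $f_i\in\N^\N$ such that
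\[\|x_n\|_{\varphi_i}\le2^{-k}\qquad\text{for }n\ge f_i(k).\]
For $i\notin I_d$ choose projections $e_{i,m}\uparrow q_i$ that are finite sums of orthogonal minimal projections. Then $\lim_n\|x_ne_{i,m}\|=0$.

Suppose that $\dec(M_d)<\mathfrak b$. There is a strictly increasing $f$ with $f_i\le^*f$ for all $i\in I_d$. For these $i$ we have $\sum_k\|x_{f(k)}\|_{\varphi_i}<\infty$, so Lemma \ref{egoroff}(ii) gives projections $e_{i,m}\uparrow q_i$ with $\lim_k\|x_{f(k)}e_{i,m}\|=0$. For every $i\in I$, Lemma \ref{lau}(ii) now gives a sequence $z_{i,k}\downarrow_k0$ in $q_iMq_i$ with
\[\pm x_{f(k)}q_i\le z_{i,k}\le3q_i.\]
Then $\pm x_{f(k)}\le\sum_iz_{i,k}\downarrow0$, so $(x_{f(k)})$ order converges to $0$. The same argument applies to every subsequence of $(x_n)$. Hence $x_n\to0$ in $\tau_{os}(\saM)$.

Suppose next that the condition in (ii) holds. We claim that there are a free ultrafilter $\mathcal U$ and sets $A_i\in\mathcal U$ with
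\begin{equation}\label{sum}
\sum_{n\in A_i}\|x_n\|_{\varphi_i}<\infty\qquad(i\in I_d).
\end{equation}
If a rapid ultrafilter $\mathcal U$ exists, choose $A_i\in\mathcal U$ with $f_i\le^*\nu_{A_i}$. If $\dec(M_d)<\mathfrak d$, the pointwise maxima of finitely many $f_i$ do not form a dominating family. So some strictly increasing $f$ exceeds each of these maxima infinitely often. The sets
\[A_i=\{f(k):k\in\N,\ f(k)>f_i(k)\}\]
satisfy \eqref{sum}. Any finitely many of them have infinite intersection, so they all belong to one free ultrafilter.

By \eqref{sum} and Lemma \ref{egoroff}(ii), for $i\in I_d$ there are projections $e_{i,m}\uparrow q_i$ with $\|x_ne_{i,m}\|\to0$ as $n\to\infty$ in $A_i$. Thus $\lim_{\mathcal U}\|x_ne_{i,m}\|=0$ for all $i\in I$ and all $m$. The net in $\{x_n:n\in\N\}$ associated with $\mathcal U$ therefore converges l.a.u.\ to $0$, and $0\in\{x_n:n\in\N\}^o$ by Lemma \ref{lau}(i). This also applies to subsequences, so every $\tau_o(\saM)$-closed set that contains a subsequence of $(x_n)$ contains $0$. That is, $x_n\to0$ in $\tau_o(\saM)$.

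We turn to necessity. Suppose that $\dec(M_d)\ge\mathfrak b$, and take $(x_n)$ from Lemma \ref{test} for an unbounded family $\mathcal H$ of size $\mathfrak b$. If $x_n\to0$ in $\tau_{os}(\saM)$, then there are an infinite set $A$ and a sequence $z_k\downarrow0$ with $x_{\nu_A(k)}\le z_k$. For each $k$, all but finitely many $n\in A$ satisfy $x_n\le z_k$. Hence $f\le^*\nu_A$ for every $f\in\mathcal H$, a contradiction. This proves (i).

Finally, suppose that $\dec(M_d)\ge\mathfrak d$ and that the two topologies in (ii) have the same convergent sequences. Take $(x_n)$ from Lemma \ref{test} for a dominating family $\mathcal H$ of size $\mathfrak d$. The set $C=\{x_n:n\in\N\}$ does not contain $0$, while $x_n\to0$ in $\tau_o(\saM)$. So $C^o\ne C$. Since $C^o\subseteq\overline C=C\cup\{0\}$, there are nets with $x_{n_\gamma}\le z_\gamma\downarrow0$.

The $x_n$ are nonzero, so $n_\gamma\to\infty$. Hence the sets $A_\gamma=\{n_{\gamma'}:\gamma'\ge\gamma\}$ all belong to some free ultrafilter $\mathcal U$. We have $A_\gamma\subseteq\{n:x_n\le z_\gamma\}$. By Lemma \ref{test}, every $f\in\mathcal H$ satisfies $f\le^*\nu_{A_\gamma}$ for some $\gamma$. Thus $\mathcal U$ is rapid.
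\end{proof}

\begin{cor}
If $\dec(M_d)\le\aleph_1$, then $\tau_o(\saM)$ and $s(M,M_*)|\saM$ have the same convergent sequences. They do so for every von Neumann algebra if and only if a rapid ultrafilter exists, and this statement is independent of ZFC.
\end{cor}
\begin{proof}
If $\mathfrak d=\aleph_1$, a rapid ultrafilter exists. Indeed, given a dominating family $(f_\alpha)_{\alpha<\omega_1}$, choose recursively infinite sets $A_\alpha$, decreasing modulo finite sets, with $f_\alpha\le\nu_{A_\alpha}$, and extend them to a free ultrafilter. So the first assertion follows from Theorem \ref{seq}(ii) whether or not $\mathfrak d=\aleph_1$.

The equivalence follows from the same theorem, applied for necessity to $L^\infty[0,1]\,\overline\otimes\,\ell^\infty(\mathfrak d)$. Rapid ultrafilters exist under the Continuum Hypothesis, by the above, and there are none in Laver's model \cite{Miller}.
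\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} K.~Abela, E.~Chetcuti, H.~Weber, On different modes of order convergence and some applications, Positivity {\bf 26} (2022), Paper No.~14; arXiv:2012.13752.
\bibitem{Bar} T.~Bartoszy\'nski, Additivity of measure implies additivity of category, Trans. Amer. Math. Soc. {\bf 281} (1984), 209--213.
\bibitem{BJ} T.~Bartoszy\'nski, H.~Judah, Set Theory: On the Structure of the Real Line, A K Peters, 1995.
\bibitem{Blecher} D.~P.~Blecher, Quantum integrals II: Dominated and almost uniform convergence, preprint (2026), arXiv:2610.16499.
\bibitem{BCW} D.~Buhagiar, E.~Chetcuti, H.~Weber, The order topology on the projection lattice of a Hilbert space, Topology Appl. {\bf 159} (2012), 2280--2289.
\bibitem{CHW} E.~Chetcuti, J.~Hamhalter, H.~Weber, The order topology for a von Neumann algebra, Studia Math. {\bf 230} (2015), 95--120; arXiv:1411.1890.
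\bibitem{Douglas} R.~G.~Douglas, On extremal measures and subspace density, Michigan Math. J. {\bf 11} (1964), 243--246.
\bibitem{Fremlin} D.~H.~Fremlin, Measure Theory, Vol.~5: Set-theoretic Measure Theory, Torres Fremlin, 2008.
\bibitem{HS} U.~Haagerup, E.~St{\o}rmer, Equivalence of normal states on von Neumann algebras and the flow of weights, Adv. Math. {\bf 83} (1990), 180--262.
\bibitem{HU} C.~Houdayer, Y.~Ueda, Asymptotic structure of free product von Neumann algebras, Math. Proc. Cambridge Philos. Soc. {\bf 161} (2016), 489--516.
\bibitem{Kelley} J.~L.~Kelley, General Topology, Van Nostrand, 1955.
\bibitem{Miller} A.~W.~Miller, There are no $Q$-points in Laver's model for the Borel conjecture, Proc. Amer. Math. Soc. {\bf 78} (1980), 103--106.
\bibitem{Mok} G.~Mokobodzki, Ultrafiltres rapides sur $\N$. Construction d'une densit\'e relative de deux potentiels comparables, S\'eminaire Brelot--Choquet--Deny {\bf 12} (1967/68), exp.~12.
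\bibitem{Pedersen} G.~K.~Pedersen, $C^*$-Algebras and their Automorphism Groups, Academic Press, 1979.
\bibitem{TakI} M.~Takesaki, Theory of Operator Algebras I, Springer, 1979.
\bibitem{TakII} M.~Takesaki, Theory of Operator Algebras II, Springer, 2003.
\bibitem{Vojtas} P.~Vojt\'a\v s, On $\omega^*$ and absolutely divergent series, Topology Proc. {\bf 19} (1994), 335--348.

\end{thebibliography}
\end{document}
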